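\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,times,enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\op}{\operatorname}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\GL}{\op{GL}}
\newcommand{\val}{\op{val}}
\newcommand{\ind}{\op{ind}}
\newcommand{\Hom}{\op{Hom}}
\newcommand{\ord}{\op{ord}}
\newcommand{\pr}{\op{pr}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\defn}{\textbf}

\begin{document}

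\title{Purity of Unramified Affine Springer Fibers for $\GL_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goresky, Kottwitz, and MacPherson conjectured that the homology of an affine Springer fiber is pure. For arbitrary regular diagonal $n \times n$ matrices this was known when $n \leq 4$. We prove it for $n = 5$. We also show that the equivariant homology is a generalized Haiman ideal and that this ideal is free over one set of variables, which is the case $n = 5$ of a conjecture of Turner.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we study the space of lattices preserved by a diagonal matrix of power series. We first recall the problem and what is known about it.

Let $\OO = \CC[[t]]$ and $F = \CC((t))$. A \defn{lattice} is a free $\OO$-submodule of $F^n$ of rank $n$. If $\gamma$ is an $n \times n$ matrix over $\OO$ with distinct eigenvalues, its \defn{affine Springer fiber} is
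\[
X_\gamma = \{ \text{lattices } L : \gamma L \subseteq L \}.
\]
These spaces were introduced by Kazhdan and Lusztig \cite{KL}. Each is a union of projective varieties, so its homology has a weight filtration. Goresky, Kottwitz, and MacPherson \cite{GKM1} computed this homology in the \defn{unramified} case $\gamma = \op{diag}(\gamma_1, \ldots, \gamma_n)$, and deduced a complex analogue of the fundamental lemma. Both results assume that the homology is \emph{pure}, and they conjectured that it always is \cite[Conj.~5.3]{GKM1}.

The difficulty of the unramified case depends on the \defn{root valuations} $d_{ij} = \val(\gamma_i - \gamma_j)$. When these are all equal, purity is proved in \cite{GKM2}. For arbitrary root valuations it was proved by Lucarelli \cite{Luc} for $n = 3$ and, in 2011, by Chen \cite{Chen1} for $n = 4$. Both construct pavings by affine spaces. Pavings are also known for some families of matrices that are not diagonalizable (see \cite{Pio, DS}), but to our knowledge the unramified case $n = 5$ has remained open.

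The problem has an algebraic side. Kivinen \cite{Kiv} and Turner \cite{Tur} related the equivariant homology of a pure $X_\gamma$ to the \defn{generalized Haiman ideal}
\begin{equation}\label{eq:J}
J_\gamma = \bigcap_{i < j} (x_i - x_j,\ y_i - y_j)^{d_{ij}} \subseteq \CC[x_1, \ldots, x_n, y_1, \ldots, y_n].
\end{equation}
When the exponents are equal, Haiman \cite{Hai} proved that this ideal is free over $\CC[y]$. Turner conjectured that it is free whenever $d_{ij} = \min(d_i, d_j)$, and deduced this for $n \leq 4$ from the pavings above \cite[\S1.2]{Tur}.

Our main result (Theorem~\ref{thm:main}) is that \emph{the homology of $X_\gamma$ is pure, and zero in odd degrees, for every unramified $\gamma$ of size $5$}. On the way we prove Turner's freeness conjecture for $n = 5$, for all root valuations (Theorem~\ref{thm:free}).

One step of our proof resembles the method by which Koprowski and Lewis \cite[\S4.2]{KoL} count nondegenerate hypermatrices with prescribed zeros. They use a group action and the Bruhat decomposition to reduce to matrices in normal form. They then order the free entries so that each remaining equation is linear in its last variable. We treat the condition $\gamma L \subseteq L$ in a similar way. After splitting $5 = 2 + 3$, a group action reduces the two diagonal blocks of a normal form to a single parameter, and the $2 \times 3$ block, which we solve for last, satisfies linear equations. In \cite{KoL} the resulting pieces are affine spaces. Ours are not, but they fail to be pure only by a bounded amount, and commutative algebra removes the error.

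Section~\ref{sec:prelim} collects the background and defines the \emph{defect} of a space, which is zero when its homology is pure. In Section~\ref{sec:defect}, we carry out the plan above and show that $X_\gamma$ has defect at most $2$. In Section~\ref{sec:points}, which is independent of Section~\ref{sec:defect}, we prove that $J_\gamma$ is free by studying collisions of five points in the plane. In Section~\ref{sec:main}, we show that defect at most $2$ is enough to identify the equivariant homology with the ideal, and we deduce the main theorem. Section~\ref{sec:further} describes the limits of the method.

\section{Lattices and Weights}\label{sec:prelim}

All varieties are complex and reduced, and homology has rational coefficients. A set of lattices is \defn{bounded} if there is an $N$ with $t^N \OO^n \subseteq L \subseteq t^{-N}\OO^n$ for all its members. The lattices satisfying this for a given $N$ form a projective variety. For a variety $Y$ we write $H_i(Y)$ for Borel--Moore homology. For a locally closed set $Y$ of lattices, $H_i(Y)$ is the direct limit of these groups over the bounded closed subsets of $Y$. When $Y$ is closed, as $X_\gamma$ is, this is ordinary homology. By mixed Hodge theory, $H_i(Y)$ has a weight filtration $W$ with weights at least $-i$.

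\begin{definition}
For $j \geq 0$ let
\[
D_j(Y) = \bigoplus_i \op{gr}^W_{j - i} H_i(Y).
\]
We say $Y$ has \defn{defect at most $e$} if $D_j(Y) = 0$ for all $j > e$, and that $Y$ is \defn{pure} if $D_j(Y) = 0$ for all $j > 0$.
\end{definition}

For $X_\gamma$ this is the notion of purity in \cite[\S2.1]{GKM1}. If $Z \subseteq Y$ is closed with complement $U$, then taking graded pieces in the long exact sequence of homology gives an exact sequence
\begin{equation}\label{eq:les}
\cdots \to D_{j+1}(U) \to D_j(Z) \to D_j(Y) \to D_j(U) \to D_{j-1}(Z) \to \cdots.
\end{equation}
We say $Y$ is \defn{filtered} by the disjoint pieces $Y_1, Y_2, \ldots$ if each union $Y_1 \cup \cdots \cup Y_k$ is closed in $Y$ and every bounded subset of $Y$ lies in one of these unions. The next lemma follows from \eqref{eq:les}, the K\"unneth formula, and the Thom isomorphism.

\begin{lemma}\label{lem:basic} \hfill
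\begin{enumerate}[label=(\alph*)]
\item A space filtered by pieces of defect at most $e$ has defect at most $e$.
\item A product of spaces of defects at most $e$ and $e'$ has defect at most $e + e'$.
\item A vector bundle has defect at most $e$ if and only if its base does.
\item The complement of a finite set in $\CC$ has defect at most $1$. Hence so does the group $(\OO/t^r)^\times$.
\end{enumerate}
\end{lemma}

From now on $\gamma = \op{diag}(\gamma_1, \ldots, \gamma_n)$, where the $\gamma_i \in \OO$ are distinct. The \defn{index} $\ind L$ of a lattice is the valuation of the determinant of a basis. The set $X_\gamma^k$ of lattices of index $k$ is open and closed in $X_\gamma$. An element $\lambda \in \ZZ^n$ acts on $X_\gamma$ by the matrix $t^\lambda = \op{diag}(t^{\lambda_1}, \ldots, t^{\lambda_n})$. Thus the $X_\gamma^k$ are all isomorphic, and each is preserved by $\Lambda = \{\lambda : \sum \lambda_i = 0\}$. We use the following two known results.

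\begin{thm}[{\cite[\S\S2--3]{KL}}]\label{thm:KL}
The space $X^k_\gamma$ is a finite-dimensional, locally finite union of projective varieties. The group $\Lambda$ acts on it freely and properly discontinuously, and the quotient is a projective variety.
\end{thm}

\begin{thm}[{\cite{GKM2}, \cite{Luc}, \cite[Thm.~1.1]{Chen1}}]\label{thm:small}
If $n \leq 4$ then $X_\gamma$ is pure.
\end{thm}

For $S \subseteq [n] = \{1, \ldots, n\}$, let $F^S$ be the coordinate subspace, $\pr_S$ the projection onto it, and $\gamma_S$ the restriction of $\gamma$. Put
\begin{equation}\label{eq:iota}
\iota_S(L) = \ind(L \cap F^S) = \ind L - \ind (\pr_{S^c} L).
\end{equation}
We drop braces in subscripts, writing $\iota_{12}$ for $\iota_{\{1,2\}}$. Intersections can only grow under specialization, so the sets $\{\iota_S \leq k\}$ are closed. Consequently, \emph{if a sum of functions $\iota_S$ is constant on a set, then each summand is locally constant on that set}. The next lemma goes back to \cite[\S5]{KL}.

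\begin{lemma}\label{lem:glue}
The map $L \mapsto (L', L'') = (L \cap F^S, \pr_{S^c} L)$ makes $\{L \in X_\gamma^{k + l} : \iota_S(L) = k\}$ a vector bundle over $X^k_{\gamma_S} \times X^l_{\gamma_{S^c}}$, with fiber $\Hom_{\OO[\gamma]}(L'', F^S/L')$. Preimages of bounded sets are bounded.
\end{lemma}
\begin{proof}
The lattices with given $L'$ and $L''$ are the graphs of the $\OO$-linear maps $\phi : L'' \to F^S/L'$. Such a lattice is $\gamma$-stable exactly when $L'$ and $L''$ are stable and $\phi$ commutes with $\gamma$. The maps $\phi$ form the space $\Hom_F(F^{S^c}, F^S)/H$, where $H = \Hom_\OO(L'', L')$. The operator $\op{ad}\gamma$ is invertible on $\Hom_F(F^{S^c}, F^S)$ and preserves $H$. So the fiber is $(\op{ad}\gamma)^{-1}H/H$, whose dimension is the constant $\sum_{i \in S, j \notin S} d_{ij}$.
\end{proof}

The role of the Bruhat cells in \cite{KoL} is played here by the \defn{cells}
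\[
C_\mu = \{ u t^\mu \OO^n : u \text{ upper unitriangular over } F\}, \qquad \mu \in \ZZ^n.
\]
A lattice lies in $C_\mu$ if and only if $\iota_{[i]}(L) = \mu_1 + \cdots + \mu_i$ for all $i$. It then has a unique \defn{normal form} $u$, in which each entry $u_{ij}$ with $i < j$ has only terms of degree less than $\mu_i - \mu_j$. The coefficients of these terms are coordinates on $C_\mu$. By repeated use of Lemma~\ref{lem:glue}, the set $X_\gamma \cap C_\mu$ is bounded.

\begin{example}
For $n = 3$, the lattice $u\OO^3$ lies in $X_\gamma$ if and only if
\[
(\gamma_1 - \gamma_2)u_{12}, \qquad (\gamma_2 - \gamma_3)u_{23}, \qquad (\gamma_1 - \gamma_3)u_{13} - (\gamma_2 - \gamma_3)u_{12}u_{23}
\]
all lie in $\OO$. Solving for $u_{13}$ last shows that $X_\gamma \cap C_0$ is an affine space. This does not prove purity, because the cells need not filter $X_\gamma$. Already for $n = 2$ and $d_{12} = 1$, the space $X_\gamma^0$ is a doubly infinite chain of projective lines, and no cell is closed.
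\end{example}

\section{Bounding the Defect}\label{sec:defect}

In this section $n = 5$ and $X = X_\gamma^0$. Our goal is the following bound.

\begin{thm}\label{thm:defect}
The space $X$, and hence $X_\gamma$, has defect at most $2$.
\end{thm}

\subsection{The impure part is finite-dimensional}

We begin with two consequences of Theorem~\ref{thm:small}. The last paragraph of the next proof is an argument of Bieri and Strebel \cite{BS}. A different reduction to smaller groups appears in \cite{Chen2}.

\begin{prop}\label{prop:finite}
For $j \geq 1$, the vector space $D_j(X)$ is finite-dimensional.
\end{prop}
\begin{proof}
Let $\xi : \Lambda \to \ZZ$ be a nonzero homomorphism, and let $R_\xi \subseteq \QQ[\Lambda]$ be the Noetherian subring spanned by the $\lambda$ with $\xi(\lambda) \leq 0$. We first show that $D_j(X)$ is finitely generated over $R_\xi$.

Write $\xi(\lambda) = \sum \xi_i\lambda_i$ with integers $\xi_i$ whose minimum is $0$. For $1 \leq c \leq \max \xi_i$ let $S_c = \{i : \xi_i \geq c\}$. These are nested, nonempty, proper subsets of $[5]$. The function $h = \sum_c \iota_{S_c}$ satisfies $h(t^\lambda L) = h(L) + \xi(\lambda)$, and $X_{\leq k} = \{h \leq k\}$ is closed in $X$. On the level set $\{h = k\}$ each $\iota_{S_c}$ is locally constant. By Lemma~\ref{lem:glue}, the level set is therefore a disjoint union of open and closed sets, each an iterated vector bundle over a product of spaces $X^l_{\gamma_S}$ with $|S| \leq 4$. It is pure by Theorem~\ref{thm:small}. By \eqref{eq:les}, each map $D_j(X_{\leq k-1}) \to D_j(X_{\leq k})$ is onto, and so $D_j(X_{\leq 0}) \to D_j(X)$ is onto.

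Using Theorem~\ref{thm:KL}, lift a finite triangulation of $X/\Lambda$ to $X$, and choose one closed simplex $\sigma$ from each $\Lambda$-orbit. Since $h$ is bounded on these simplices, there is a constant $b$ such that $X_{\leq 0}$ lies in the union $\Sigma$ of the simplices $t^\lambda\sigma$ with $\xi(\lambda) \leq b$. The chain complex of $\Sigma$ is finitely generated over $R_\xi$. Hence so is $H_*(\Sigma)$, and so is the image of $H_*(X_{\leq 0})$ in $H_*(X)$. The module $D_j(X)$ is a subquotient of this image, so it is finitely generated over $R_\xi$.

Now let $B$ be the quotient of $\QQ[\Lambda]$ by the annihilator of $D_j(X)$. It embeds in a finite sum of copies of $D_j(X)$, so it is a finite $R_\xi$-module for every $\xi \neq 0$. Suppose $B$ is infinite-dimensional. Then it has a quotient $B'$ that is the coordinate ring of an integral affine curve. A point at infinity of this curve gives a discrete valuation $v$, trivial on $\QQ$, that is negative on the image of some $\lambda \in \Lambda$. Take $\xi(\lambda) = -v(\lambda)$. Then $v \geq 0$ on the image of $R_\xi$, and therefore on the integral extension $B'$. This is a contradiction. So $B$ and $D_j(X)$ are finite-dimensional.
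\end{proof}

To obtain a filtration with a first piece, we truncate $X$ in two of the five coordinates. Define the closed subset
\[
X^+ = \{ L \in X : L \subseteq \OO^2 \oplus F^3\}.
\]
It is preserved by the rank two group $\Lambda'' = \{\lambda \in \Lambda : \lambda_1 = \lambda_2 = 0\}$.

\begin{prop}\label{prop:truncate}
For $j \geq 1$, the map $D_j(X^+) \to D_j(X)$ is an isomorphism.
\end{prop}
\begin{proof}
By \eqref{eq:les} it suffices to show that $X \setminus X^+$ is pure. Define $a_i(L)$ by $\pr_i L = t^{a_i(L)}\OO$. The sets $\{a_i \geq c\}$ are closed, and $X^+ = \{a_1 \geq 0,\ a_2 \geq 0\}$. Each set $\{a_i = c\}$ is pure, by Lemma~\ref{lem:glue} with $S = [5] \setminus \{i\}$ and Theorem~\ref{thm:small}.

Next, filter $\{a_1 = b,\ a_2 = c\}$ by the colength $r$ of $\pr_{12}L$ in $t^b\OO \oplus t^c\OO$. The lattices in $F^2$ with these projections and this colength are the graphs of the isomorphisms $t^b\OO/t^{b+r}\OO \to t^c\OO/t^{c+r}\OO$. They form a copy of $(\OO/t^r)^\times$, which is a point if $r = 0$, and they are $\gamma$-stable exactly when $r \leq d_{12}$. Lemma~\ref{lem:glue} with $S = \{3,4,5\}$ now shows that $\{a_1 = b,\ a_2 = c\}$ has defect at most $1$.

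Letting $c = -1, -2, \ldots$, we see that $\{a_1 = b,\ a_2 < 0\}$ has defect at most $1$. It is open in the pure space $\{a_1 = b\}$, so by \eqref{eq:les} its complement $\{a_1 = b,\ a_2 \geq 0\}$ is pure. Letting $b = -1, -2, \ldots$ shows that $\{a_1 < 0,\ a_2 \geq 0\}$ is pure. This set is closed in $X \setminus X^+$, and its complement $\{a_2 < 0\}$ is filtered by the pure sets $\{a_2 = c\}$.
\end{proof}

\subsection{Solving the equations in order}

The conditions that we will meet on the entries of a normal form are all of the following kind.

\begin{definition}
A subset of $F^m$ is \defn{valuative} if it is a finite Boolean combination of sets $\{u : \val p(u) \geq c\}$, where $p$ is a polynomial over $F$ and $c \in \ZZ$.
\end{definition}

A valuative set $Y \subseteq (t^{-M}\OO)^m$ is a union of cosets of $(t^N\OO)^m$ for all large $N$. For any $N$ with this property, we write $Y_N$ for its image in the finite-dimensional space $(t^{-M}\OO/t^N\OO)^m$.

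\begin{lemma}\label{lem:one}
If $Y \subseteq \OO$ is valuative and $Y_N$ is locally closed, then $Y_N$ has defect at most $1$.
\end{lemma}
\begin{proof}
We induct on $N$, the case $N = 0$ being trivial. Multiply each nonzero polynomial $p(s)$ in the definition of $Y$ by a power of $t$, so that it lies in $\OO[s]$ and is nonzero modulo $t$. Let $P \subset \CC$ be the finite set of roots of these reductions. All the valuations $\val p(s)$ are constant on the open set where the constant term of $s$ is not in $P$. So $Y_N$ meets this open set either in the empty set or in $(\CC \setminus P) \times \CC^{N-1}$. The rest of $Y_N$ is the disjoint union, over $z \in P$, of the closed subsets where $s = z + ts'$. Each is valuative in $s'$, and the inductive hypothesis applies to it.
\end{proof}

\begin{lemma}\label{lem:four}
Let $Y \subseteq (t^{-M}\OO)^4$ be valuative and stable under the maps
\[
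(a, b, c, e) \mapsto (\tau a,\ \tau' b,\ \tau'' c,\ \tau'\tau'' e), \qquad \tau, \tau', \tau'' \in \OO^\times.
\]
If $Y_N$ is locally closed, then it has defect at most $4$.
\end{lemma}
\begin{proof}
Filter $Y_N$ by the valuations of the four coordinates. On one piece, some coordinates vanish modulo $t^N$, and we may take these to be $0$. Each of the other $r \leq 4$ coordinates is a fixed power of $t$ times a unit. Record these units in $G = (\OO/t^{M+N})^\times$. This replaces the piece by its product with an affine space, and gives a locally closed set $Y' \subseteq G^r$.

If one of $b, c, e$ is zero, the group acts transitively on $G^r$. Then $Y'$ is empty or all of $G^r$, and $r \leq 3$. Otherwise, let $s \in G$ be the unit part of $e/bc$. The group acts transitively on the other $r - 1$ units and fixes $s$, so $Y' \cong G^{r-1} \times Y''$. The set $Y''$ of allowed values of $s$ is found by setting the other units equal to $1$, so it comes from a valuative subset of $\OO$. By Lemmas~\ref{lem:basic} and~\ref{lem:one}, $Y'$ has defect at most $(r - 1) + 1 \leq 4$.
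\end{proof}

\begin{prop}\label{prop:pieces}
The space $X^+$ is filtered by $\Lambda''$-stable pieces $U$ of defect at most $4$, for which every $D_j(U)$ is a free $\QQ[\Lambda'']$-module.
\end{prop}
\begin{proof}
Take $S = \{1,2\}$ in Lemma~\ref{lem:glue}. A point of $X^+$ consists of a $\gamma$-stable lattice $L' \subseteq \OO^2$ of some index $k \geq 0$, a $\gamma$-stable lattice $L'' \subset F^3$ of index $-k$, and an element of
\[
K(L', L'') = \ker\bigl(\op{ad}\gamma \text{ on } \Hom_\OO(L'', \OO^2/L')\bigr).
\]
Filter $X^+$ first by $k$, and then successively by the three semicontinuous functions
\[
\iota_1(L'), \qquad w(L'') = \sum_{\emptyset \neq I \subsetneq \{3,4,5\}} \iota_I(L''), \qquad \dim K(L', L'').
\]
All of them are $\Lambda''$-invariant. For fixed $k$ they take finitely many values, since by Theorem~\ref{thm:KL} the possible pairs $(L', L'')$ lie in the $\Lambda''$-translates of a bounded set.

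Let $U$ be one of the resulting pieces. As $w$ is constant on $U$, each $\iota_I(L'')$ is locally constant, and so is the cell containing $L''$. The group $\Lambda''$ permutes the cells of index $-k$ simply transitively. Therefore $U \cong \Lambda'' \times Y$, where $Y$ is the bounded set on which $L''$ lies in one chosen cell. It follows that $D_j(U) = \QQ[\Lambda''] \otimes D_j(Y)$. Since $\dim K$ is constant, $Y$ is a vector bundle over a bounded, locally closed set $B$ of pairs $(L', L'')$. It remains to show that $B$ has defect at most $4$.

There is a fixed $\mu \in \ZZ^5$ such that each pair in $B$ has bases
\[
g' = \begin{bmatrix} 1 & a \\ 0 & 1\end{bmatrix} t^{(\mu_1, \mu_2)}, \qquad
g'' = \begin{bmatrix} 1 & b & e \\ 0 & 1 & c \\ 0 & 0 & 1 \end{bmatrix} t^{(\mu_3, \mu_4, \mu_5)}.
\]
Let $\widetilde{B} \subseteq F^4$ be the set of all $(a,b,c,e)$, in normal form or not, that give a point of $B$. It lies in $(t^{-M}\OO)^4$ for some $M$. Diagonal matrices with entries in $\OO^\times$ commute with $\gamma$ and preserve all the conditions defining $B$. So $\widetilde{B}$ has the symmetry required in Lemma~\ref{lem:four}.

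We check that $\widetilde{B}$ is valuative. The entries of $g'$, $g''$, and their inverses are polynomials in $a, b, c, e$. Stability and the inclusion $L' \subseteq \OO^2$ say that $g'^{-1}\gamma_{12}g'$, $g''^{-1}\gamma_{345}g''$, and $g'$ have entries in $\OO$. By \eqref{eq:iota}, each $\iota_I(L'')$ is a constant minus the least valuation of certain minors of $g''$. Finally, the kernel and cokernel of an endomorphism of a finite-dimensional space have equal dimension. So $\dim K$ is the length of the cokernel of the map
\[
(Z_1, Z_2) \mapsto g'Z_1 + \gamma_{12}Z_2 - Z_2\, g''^{-1}\gamma_{345}\,g''
\]
on $2 \times 3$ matrices over $\OO$. This length is the least valuation of the maximal minors of a $6 \times 12$ matrix of polynomials.

To compare $\widetilde{B}_N$ with $B$, let $(a_0, b_0, c_0, e_0)$ be the normal form of a point of $B$. The points of $\widetilde{B}$ above it are
\[
(a_0 + a_1,\ b_0 + b_1,\ c_0 + c_1,\ e_0 + e_1 + b_0c_1),
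\]
where $a_1, b_1, c_1, e_1$ have valuations at least $\mu_1 - \mu_2$, $\mu_3 - \mu_4$, $\mu_4 - \mu_5$, $\mu_3 - \mu_5$, respectively. Let these four series range over Laurent polynomials of degree less than $N$. For large $N$ the displayed formula is then a triangular change of coordinates, which identifies $\widetilde{B}_N$ with the product of $B$ and an affine space. In particular $\widetilde{B}_N$ is locally closed, and Lemma~\ref{lem:four} finishes the proof.
\end{proof}

\subsection{From four to two}

The rank of $\Lambda''$ can now be subtracted from the bound. The argument is a version of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Let $R = \QQ[\Lambda'']$, a Laurent polynomial ring in two variables. Let $U_1, U_2, \ldots$ be the pieces from Proposition~\ref{prop:pieces}, and put $Z_k = U_1 \cup \cdots \cup U_k$. By Lemma~\ref{lem:basic}, $D_j(X^+) = 0$ for $j \geq 5$. By Propositions~\ref{prop:finite} and~\ref{prop:truncate}, $D_4(X^+)$ and $D_3(X^+)$ are finite-dimensional, and it suffices to show that they vanish.

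The exact sequences $0 \to D_4(Z_{k-1}) \to D_4(Z_k) \to D_4(U_k)$ show that each $D_4(Z_k)$ is a torsion-free $R$-module that embeds in $D_4(X^+)$. A finite-dimensional torsion-free $R$-module is zero. So $D_4(Z_k) = 0$ for all $k$, and $D_4(X^+) = 0$.

We are left with exact sequences
\[
0 \to D_4(U_k) \to D_3(Z_{k-1}) \to D_3(Z_k) \to D_3(U_k),
\]
whose outer terms are free. Let $E$ be a finite-dimensional $R$-module. Since $R$ has depth $2$ at every maximal ideal, $\Hom_R(E, -)$ and $\op{Ext}^1_R(E, -)$ vanish on free modules. Hence if $\Hom_R(E, -)$ vanishes on $D_3(Z_{k-1})$, it vanishes on $D_3(Z_{k-1})/D_4(U_k)$, and then on $D_3(Z_k)$. By induction it vanishes on every $D_3(Z_k)$. As $E$ is finitely presented, it also vanishes on the direct limit $D_3(X^+)$. Taking $E = D_3(X^+)$ gives $D_3(X^+) = 0$.
\end{proof}

\section{Five Points in the Plane}\label{sec:points}

We now turn to the ideal \eqref{eq:J}. The result of this section is the following.

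\begin{thm}\label{thm:free}
If $n \leq 5$, then $J_\gamma$ is a free $\CC[y_1, \ldots, y_n]$-module.
\end{thm}

We will realize $J_\gamma$ as the sections of a line bundle on a modification of Haiman's isospectral Hilbert scheme \cite{Hai}.

\subsection{Trees of ideals}

\begin{definition}
A \defn{binary tree} on $[n]$ is a family $\TT$ of nonempty subsets, including $[n]$, such that any two members are nested or disjoint, and each member with more than one element is the disjoint union of two members, its \defn{children}.
\end{definition}

For each $r \geq 1$, the condition $d_{ij} \geq r$ is an equivalence relation on $[n]$. The classes of all these relations can be completed to a binary tree $\TT$, which we fix. There are then integers $k_S \geq 0$ with
\begin{equation}\label{eq:tree}
d_{ij} = \sum_{S \in \TT,\ i, j \in S} k_S.
\end{equation}

\begin{definition}
A \defn{tree of ideals} is a family of ideals $I_S \subseteq \CC[x,y]$ of colength $|S|$, indexed by the members of a binary tree, such that
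\[
I_{S'}I_{S''} \subseteq I_S \subseteq I_{S'} \cap I_{S''}
\]
whenever $S'$ and $S''$ are the children of $S$. It is \defn{punctual} if all the $I_S$ are supported at the origin.
\end{definition}

\begin{lemma}\label{lem:dimension}
For a binary tree on $s \leq 5$ elements, the punctual trees of ideals form a variety of dimension at most $s - 1$.
\end{lemma}
\begin{proof}
Let $\nn = (x,y)$. A punctual ideal is \emph{curvilinear} if it is not contained in $\nn^2$. The curvilinear ideals of colength $s$ form a family of dimension $s - 1$, and each lies in exactly one ideal of each smaller colength. The other punctual ideals of colength at most $4$ are $\nn^2$ and the ideals spanned by $\nn^3$ and a pencil of quadratic forms. So in colength at most $4$, every punctual ideal has two local generators, except for $\nn^2$ and the ideals $\ell\nn + \nn^3$ with $\ell$ a linear form. These have three, and we call them \emph{special}. If $S$ has children $S'$ and $\{i\}$, and $I_{S'}$ has $g$ local generators, then $I_S$ is given by a hyperplane in $I_{S'}/\nn I_{S'}$ and so depends on $g - 1$ parameters.

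We claim that for $s \leq 4$ the lemma holds, and that the locus where $I_{[s]}$ is special has dimension at most $s - 2$. This is clear for $s \leq 2$. For $s = 3$ the dimension is $1 + 1$, and the special locus has dimension $1$.

Let $s = 4$, and suppose first that $[4]$ has a child $S'$ of size $3$. The dimension is at most $\max(2 + 1, 1 + 2) = 3$. On the special locus there are two possibilities. If $I_{S'}$ is curvilinear, it determines the whole tree, because $I_{[4]} = I_{S'} \cap \nn^2$. If $I_{S'} = \nn^2$, the tree is determined by $\ell$ and the ideal of colength $2$. Both families have dimension at most $2$.

Suppose instead that $[4]$ has two children of size $2$, with ideals $(\ell_1) + \nn^2$ and $(\ell_2) + \nn^2$. A curvilinear $I_{[4]}$ determines the tree. Any other $I_{[4]}$ is given by a pencil containing $\ell_1\ell_2$. Both families have dimension at most $3$. If $I_{[4]}$ is special then $\ell$ is proportional to $\ell_1$ or $\ell_2$, which leaves dimension $2$. This proves the claim.

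Now let $s = 5$. If the children of $[5]$ have sizes $4$ and $1$, the claim gives the bound $\max(3 + 1, 2 + 2) = 4$. Otherwise, let $I$ and $I'$ be the ideals of the children, of colengths $3$ and $2$. Then $I_{[5]}$ is given by a length two quotient of $N = I/II'$, which is a module over $\CC[x,y]/I' \cong \CC[v]/(v^2)$. If $I$ has $g$ local generators, the quotients killed by $v$ form a Grassmannian of dimension $2(g - 2)$. The cyclic quotients form a family of dimension at most
\[
\dim \Hom(N, \CC[v]/(v^2)) - 2 = \dim N - 2.
\]
There are three cases.
\begin{enumerate}[label=(\alph*)]
\item $I$ is curvilinear and $I \not\subseteq I'$. The ideals other than $I_{[5]}$ depend on $3$ parameters. In suitable local coordinates $I = (v, u^3)$ and $I' = (u, v^2)$, so $II' = (uv, v^3, u^4)$ and $\dim N = 3$. The total is at most $3 + 1$.
\item $I$ is curvilinear and $I \subseteq I'$. The other ideals are determined by $I$, so they depend on $2$ parameters. Since $g = 2$, we have $\dim N \leq 4$. The total is at most $2 + 2$.
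\item $I = \nn^2$. The two ideals of colength $2$ depend on $2$ parameters. Here $g = 3$, and if $I' = (u, v^2)$ then $N$ has basis $u^2, uv, v^2, v^3$. The total is at most $2 + 2$. \qedhere
\end{enumerate}
\end{proof}

\subsection{A blowup}

Let $n \leq 5$, and let $V = (\CC^2)^n$ be the space of tuples of points $p_i = (x_i, y_i)$. The \defn{clusters} of $p \in V$ are the classes of the relation $p_i = p_j$ on $[n]$. For $S \subseteq [n]$, let $J_S \subseteq \CC[V]$ be the ideal generated by the determinants $\det(f_a(p_i))$, where $i$ runs over $S$ and $f_1, \ldots, f_{|S|} \in \CC[x,y]$. For example, $J_{\{i,j\}} = (x_i - x_j, y_i - y_j)$. In the local ring of a point $p$ we have
\begin{equation}\label{eq:local}
J_S = \prod_{C \text{ a cluster of } p} J_{S \cap C},
\end{equation}
where $J_\emptyset = (1)$. Indeed, after completing we may let each $f_a$ be an independent power series at each of the distinct points $p_i$. By multilinearity it is enough to use those $f_a$ that are nonzero at only one of the points, and then the nonzero determinants are block diagonal.

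On the open set of distinct points, let $I_S$ be the ideal of $\{p_i : i \in S\}$. Let $\tV$ be the normalization of the closure of the graph of $p \mapsto (I_S)_{S \in \TT}$ in $V \times \prod_{S \in \TT} \op{Hilb}^{|S|}(\CC^2)$. The map $\pi : \tV \to V$ is projective and birational. The determinants above are the Pl\"ucker coordinates of $I_S$, so the graph closure for a single $S$ is the blowup of $J_S$ (see \cite[\S3.4]{Hai}). Thus $\LL_S = J_S\OO_{\tV}$ is a globally generated line bundle for each $S \in \TT$.

\begin{prop}\label{prop:blowup} \hfill
\begin{enumerate}[label=(\alph*)]
\item The fibers of $(y_1, \ldots, y_n) : \tV \to \CC^n$ have dimension at most $n$.
\item The canonical sheaf of $\tV$ is $\LL_{[n]}^{-1}$.
\item The line bundle $\LL = \bigotimes_{S \in \TT} \LL_S^{k_S}$ satisfies $H^0(\tV, \LL) = J_\gamma$.
\end{enumerate}
\end{prop}
\begin{proof}
The containments that define a tree of ideals are closed conditions, so every point of the graph closure gives a tree of ideals. Suppose it lies over a point $p$ with $c$ clusters. Localizing at the point occupied by a cluster $C$ gives a punctual tree of ideals for the binary tree formed by the nonempty sets $S \cap C$. These localizations determine the original tree. By Lemma~\ref{lem:dimension},
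\[
\dim \pi^{-1}(p) \leq n - c.
\]
The tuples with $c$ clusters and given $y$-coordinates form a set of dimension at most $c$, and (a) follows.

The preimage of the set of all tuples with $c$ clusters has dimension at most $2c + (n - c)$. So the locus in $\tV$ where $c \leq n - 2$ has codimension at least $2$. Outside this locus, \eqref{eq:local} shows that $\pi$ is the blowup of the disjoint smooth codimension two subvarieties $\{p_i = p_j\}$. Let $E_{ij}$ be the closures of the exceptional divisors. Since $\tV$ is normal, we conclude that
\[
K_{\tV/V} = \sum_{i < j} E_{ij}, \qquad \LL_S = \OO_{\tV}\Bigl(-\sum_{i < j \text{ in } S} E_{ij}\Bigr).
\]
This gives (b). By \eqref{eq:tree}, the sections of $\LL$ are the polynomials that vanish to order at least $d_{ij}$ along each $\{p_i = p_j\}$, which is (c).
\end{proof}

Scala \cite{Sca} proved that the isospectral Hilbert scheme has canonical singularities for $n \leq 5$. The next statement is essentially his result, and we include a direct proof. We use the terminology of \cite{KM}.

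\begin{prop}\label{prop:klt}
The variety $\tV$ has Kawamata log terminal singularities.
\end{prop}
\begin{proof}
Let $E$ be a divisor over $V$, with log discrepancy $a(E)$. As $K_{\tV/V}$ is cut out by $J_{[n]}$, the log discrepancy of $E$ over $\tV$ is $a(E) - \ord_E J_{[n]}$. We must show that this is positive.

For $s = 2, 3, 4, 5$, let $f_s \in J_{[s]}$ be the determinant formed from the functions
\[
(1, x), \qquad (1, x, y), \qquad (1, x, y, xy), \qquad (1, x, y, x^2, y^2),
\]
respectively, and let $h_s = y_1 - y_s$. We claim that the divisor of $f_sh_s$ in $\CC^{2s}$ is log canonical. This polynomial is translation invariant, so we may put $p_s = 0$. It is homogeneous, so it is enough to check the claim at the origin. Give $x_1, y_2$ weight $1$, give $y_1, x_2$ weight $2$, and give the other variables weight $0$. Up to sign, the parts of $f_sh_s$ of lowest weight are
\[
x_1y_1, \qquad x_1y_1y_2, \qquad x_1y_1y_2x_3y_3, \qquad x_1y_1y_2(x_3^2y_4^2 - x_4^2y_3^2).
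\]
By semicontinuity of log canonical thresholds \cite[\S9.5.D]{Laz}, it suffices to treat these. The first three have normal crossings. For the last, blow up $\{p_3 = 0\}$ and $\{p_4 = 0\}$. Both exceptional divisors have discrepancy $1$, and the polynomial vanishes to order $2$ along each. The strict transform of the binomial is pulled back from the two curves $x_3y_4 = \pm x_4y_3$ in $\PP^1 \times \PP^1$, which meet transversally. We obtain a normal crossing divisor with all coefficients $1$, and the claim follows.

Now take a general point $p$ of the center of $E$ in $V$. If its clusters are all singletons then $\ord_E J_{[n]} = 0$, and we are done. Otherwise, for each cluster $C$ of size $s \geq 2$, let $f_C$ and $h_C$ be copies of $f_s$ and $h_s$ in the variables of $C$. A product of log canonical pairs is log canonical, so
\[
a(E) \geq \ord_E \prod f_C + \ord_E \prod h_C.
\]
The first term is at least $\ord_E J_{[n]}$, by \eqref{eq:local}. The second is positive, because each $h_C$ vanishes on the center of $E$.
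\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Kawamata log terminal singularities are rational, and hence Cohen--Macaulay \cite[Thms.~5.10 and~5.22]{KM}. A map from a Cohen--Macaulay variety to a smooth variety whose fibers have the expected dimension is flat. So $\tV$ is flat over $\CC[y]$, by Proposition~\ref{prop:blowup}(a).

The relative Kawamata--Viehweg theorem \cite[Thm.~1-2-5, Rem.~1-2-6]{KMM} says that, for a projective birational map $\pi$ from a variety with these singularities, $R^i\pi_*\LL = 0$ for $i > 0$ whenever $\LL \otimes \omega^{-1}$ is $\pi$-nef. Here $\LL \otimes \omega^{-1} = \LL \otimes \LL_{[n]}$ is globally generated. Since $V$ is affine, $H^i(\tV, \LL) = 0$ for $i > 0$.

The \v{C}ech complex of $\LL$ for a finite affine cover therefore gives an exact sequence $0 \to J_\gamma \to C^0 \to \cdots \to C^m \to 0$ in which every $C^i$ is flat over $\CC[y]$. Working from the right, each kernel is flat, and so $J_\gamma$ is flat. Its part of any fixed degree in $x$ is a finitely generated graded flat $\CC[y]$-module, and is therefore free.
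\end{proof}

\section{The Main Theorem}\label{sec:main}

Let $n = 5$. The torus $T = (\CC^\times)^5/\CC^\times$ of diagonal matrices modulo scalars acts on $X_\gamma$. The ring $A = H^*(BT)$ is the subring of $\QQ[y_1, \ldots, y_5]$ generated by the $y_i - y_j$, and we let $\mm$ be the ideal that they generate. Put
\[
\JJ = \bigcap_{i < j}(x_i - x_j,\ y_i - y_j)^{d_{ij}} \subseteq A[x_1^{\pm 1}, \ldots, x_5^{\pm 1}].
\]
We write $H^T_*$ for equivariant Borel--Moore homology, again taken as a direct limit over bounded closed subsets.

\begin{thm}\label{thm:main}
Let $\gamma = \op{diag}(\gamma_1, \ldots, \gamma_5)$ with distinct $\gamma_i \in \CC[[t]]$. Then the homology of $X_\gamma$ is pure and vanishes in odd degrees. Moreover, $H^T_*(X_\gamma)$ is a free $A$-module, and
\[
H_*^T(X_\gamma) \cong \JJ, \qquad H_*(X_\gamma) \cong \JJ/\mm\JJ.
\]
\end{thm}

\subsection{Equivariant homology}

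Choose subtori $1 = T_0 \subset T_1 \subset \cdots \subset T_4 = T$, where $T_{k-1}$ is the kernel of a character $\chi_k$ of $T_k$. Let $A_k = H^*(BT_k)$, with irrelevant ideal $\mm_k$, and regard characters as elements of $A_k$. For a closed $T$-stable $Y \subseteq X_\gamma$, the groups $H^{T_k}_i(Y)$ are computed from finite-dimensional approximations to the Borel construction. So they have weights, and we can define $A_k$-modules $D_j^{T_k}(Y)$ as before. The Borel construction for $T_{k-1}$ is the complement of the zero section in a line bundle over the one for $T_k$. Thus \eqref{eq:les} gives the Gysin sequence
\begin{equation}\label{eq:gysin}
\cdots \to D_{j+1}^{T_{k-1}}(Y) \to D_j^{T_k}(Y) \xrightarrow{\ \chi_k\ } D_j^{T_k}(Y) \to D_j^{T_{k-1}}(Y) \to \cdots.
\end{equation}

\begin{lemma}\label{lem:formal}
If $Y$ is pure, then each $H_*^{T_k}(Y)$ is pure and free over $A_k$.
\end{lemma}
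\begin{proof}
We induct on $k$. For $j \geq 1$, the map $\chi_k$ in \eqref{eq:gysin} is onto. It lowers homological degree, and the degrees are bounded above, so $D_j^{T_k}(Y) = 0$. For $j = 0$ it is injective with cokernel free over $A_{k-1}$. By the graded Nakayama lemma, a homogeneous basis of the cokernel lifts to a basis over $A_k$.
\end{proof}

We will use the localization theorem \cite[Lemma~1]{Bri}: for a subtorus $T' \subseteq T_k$, the map $H^{T_k}_*(X_\gamma^{T'}) \to H^{T_k}_*(X_\gamma)$ becomes an isomorphism after inverting the characters of $T_k$ that are nontrivial on $T'$. In particular, it is an isomorphism at a prime $\pp \subset A_k$ if $T' = T_\pp$ is the identity component of the common kernel of the characters in $\pp$.

\begin{lemma}\label{lem:away}
For every prime $\pp \neq \mm_k$ of $A_k$, the localization $H_*^{T_k}(X_\gamma)_\pp$ is free. For $j \geq 1$, every element of $D_j^{T_k}(X_\gamma)$ is killed by a power of $\mm_k$.
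\end{lemma}
\begin{proof}
The torus $T_\pp$ is nontrivial, so it splits $F^5$ into at least two weight spaces $F^S$. Its fixed locus is the product of the corresponding $X_{\gamma_S}$, which is pure by Theorem~\ref{thm:small}. By Lemma~\ref{lem:formal} and localization, $H_*^{T_k}(X_\gamma)_\pp$ is free and $D_j^{T_k}(X_\gamma)_\pp = 0$ for $j \geq 1$.
\end{proof}

The $T$-fixed points are the lattices $t^\lambda\OO^5$. Writing $x^\lambda$ for their classes, localization identifies $H_*^T(X_\gamma) \otimes_A \op{Frac}(A)$ with $\op{Frac}(A)[x^{\pm 1}]$. The same construction applies in any size, and in size $2$ the answer is known.

\begin{thm}[{\cite{Kiv}; see also \cite[\S3]{Tur}}]\label{thm:ranktwo}
For $n = 2$, localization identifies the equivariant homology of $X_\gamma$ with $(y_1 - y_2)^{-d_{12}}$ times the ideal $(x_1 - x_2,\ y_1 - y_2)^{d_{12}}$ of $\QQ[y_1 - y_2][x_1^{\pm 1}, x_2^{\pm 1}]$.
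\end{thm}

\subsection{Proof of the main theorem}

Turner \cite[\S3]{Tur} passes from size $2$ to size $n$ by assuming that the equivariant homology is free. We show that Theorem~\ref{thm:defect} can replace this assumption. The principle that reflexivity suffices for such arguments appears in \cite{AFP}. Let $\Delta = \prod_{i < j}(y_i - y_j)^{d_{ij}}$.

\begin{prop}\label{prop:identify}
The module $M = H^T_*(X_\gamma)$ is pure, and localization identifies it with $\Delta^{-1}\JJ$.
\end{prop}
\begin{proof}
Suppose that $k \geq 1$ and that $D_j^{T_k}(X_\gamma)$ has a nonzero element killed by a power of $\mm_k$. Then $\chi_k$ has a nonzero kernel, so $D_{j+1}^{T_{k-1}}(X_\gamma) \neq 0$ by \eqref{eq:gysin}. By Lemma~\ref{lem:away} we may repeat the argument, and we arrive at $D_{j+k}(X_\gamma) \neq 0$. By Theorem~\ref{thm:defect}, this is impossible for $k = 3$ and $k = 4$. Using Lemma~\ref{lem:away} once more, we conclude that $M$ and $H_*^{T_3}(X_\gamma)$ are pure, and that neither has a nonzero element killed by a power of $\mm$. By \eqref{eq:gysin}, $H_*^{T_3}(X_\gamma) = M/\chi_4M$.

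Since $M_\pp$ is free for $\pp \neq \mm$, it follows that $M$ is torsion-free, and so embeds in $\op{Frac}(A)[x^{\pm 1}]$. Let $M'$ be the intersection of its localizations at the primes of height one. A free module over a normal Noetherian domain is the intersection of its height one localizations, so $M' \subseteq M_\pp$ for all $\pp \neq \mm$. Thus each element of $M'/M$ is killed by a power of $\mm$. If $M' \neq M$, we can choose $f \in M' \setminus M$ with $\mm f \subseteq M$. Then $\chi_4f$ gives a nonzero element of $M/\chi_4M$ killed by $\mm$, a contradiction. Therefore $M = M'$.

It remains to compute $M_\pp$ when $\pp$ has height one. If $\pp$ contains no $y_i - y_j$, then $T_\pp$ has the same fixed points as $T$, and $\Delta M_\pp = A_\pp[x^{\pm 1}]$. If $\pp = (y_i - y_j)$, then the fixed locus of $T_\pp$ is $X_{\gamma_{\{i,j\}}} \times \ZZ^3$, and Theorem~\ref{thm:ranktwo} gives
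\[
\Delta M_\pp = (x_i - x_j,\ y_i - y_j)^{d_{ij}} A_\pp[x^{\pm 1}].
\]
So $\Delta M \subseteq A[x^{\pm 1}]$. For $d_{ij} > 0$, the ideal $(x_i - x_j, y_i - y_j)^{d_{ij}}$ of $A[x^{\pm 1}]$ is primary and its radical meets $A$ in $\pp$, so it is the contraction of its localization. Intersecting over all $\pp$ gives $\Delta M = \JJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $\CC[y_1, \ldots, y_5]$ is faithfully flat over $A$, and $\JJ \otimes_A \CC[y]$ is obtained from $J_\gamma$ by inverting the $x_i$. By Theorem~\ref{thm:free} and Proposition~\ref{prop:identify}, $M \cong \JJ$ is flat over $A$ and pure. It has no odd part, since it is torsion-free and its odd part vanishes after localization.

We now descend through the tori. Suppose $H_*^{T_k}(X_\gamma) = M \otimes_A A_k$, as is true for $k = 4$. This module is pure and flat over $A_k$, so $\chi_k$ is injective on it. The Gysin sequence then gives $H_*^{T_{k-1}}(X_\gamma) = M \otimes_A A_{k-1}$. At $k = 0$ we find that $H_*(X_\gamma) = M/\mm M$, which is pure and has no odd part. Finally, $M$ is free by Lemma~\ref{lem:formal}.
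\end{proof}

\section{Further Research}\label{sec:further}

We close by describing what our argument does not give.

\subsection{Pavings}

Theorem~\ref{thm:main} is a statement about homology, and we have not constructed a paving. Does $X_\gamma$ have a paving by affine spaces when $n = 5$? If so, one could hope to index its cells combinatorially, as the hyperrook placements do in \cite{KoL}, and to read off a basis of $\JJ$.

\subsection{Larger sizes}

Both halves of the proof stop at $n = 5$, so our result should not be read as evidence for larger $n$. A splitting $6 = 3 + 3$ leaves two parameters, and Lemma~\ref{lem:one} handles only one. Lemma~\ref{lem:dimension} is false for $s = 6$. To see this, consider chains $I_1 \supset \cdots \supset I_6$ with $I_3 = \nn^2$ and $I_5 \supset \nn^3$. The first five ideals amount to a flag of linear forms and a flag of quadratic forms, which depend on $4$ parameters. (By \cite[\S3]{KoL}, such a pair of flags is a nondegenerate $2 \times 3 \times 2$ hypermatrix up to triangular row and column operations.) Since $I_5$ has three generators, $I_6$ contributes $2$ more.

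\subsection{Ramified elements}

We used both the lattice $\Lambda$ and the torus $T$ in an essential way. When $\gamma$ is not diagonalizable over $F$, these groups have smaller rank, and we do not know whether $X_\gamma$ is pure for every such $\gamma$ of size $5$.

\end{document}
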